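\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The range of thresholds for every fixed diameter]{The range of thresholds for every fixed diameter in random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal G(G,p)$ be the Cayley graph of a group $G$ of order $N$ with respect to a $p$-random subset. A family of groups has threshold $c$ for diameter $d$ if the diameter drops to at most $d$ when $p^d\sim c\log N/N^{d-1}$. Christofides and Markstr\"om found all possible thresholds for $d=2$. For larger $d$, Christofides, Markstr\"om and Savvidou found the smallest and the largest, namely $2^{-d}$ and $d!$.

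We determine the whole set of thresholds for every fixed $d\ge2$. It consists of two explicit intervals, together with one interval for each finite group with a distinguished central elementary abelian $2$-subgroup. For $d=3$ we evaluate it in closed form: it is the union of $[1/8,12/5]$, $[64/21,16/5]$, three convergent sequences and five further points. As $d\to\infty$, the set of thresholds divided by $d!$ converges to $\{0,1,1/2,1/3,\dots\}$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a set $S\subseteq G$, the Cayley graph $\Gamma(G;S)$ joins two distinct elements $g,h$ whenever $hg^{-1}\in S\cup S^{-1}$. Placing each element in $S$ independently with probability $p$ gives the random Cayley graph $\mathcal G(G,p)$. By a \emph{family} we mean a sequence of finite groups whose orders tend to infinity. We suppress the index, and write $G$ for a member of the family and $N$ for its order.

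Fix $d\ge2$. A number $c>0$ is the \emph{threshold for diameter $d$} of a family if the following holds for every $\varepsilon>0$. With high probability the diameter of $\mathcal G(G,p)$ exceeds $d$ when $p^dN^{d-1}\le(c-\varepsilon)\log N$, and is at most $d$ when $p^dN^{d-1}\ge(c+\varepsilon)\log N$. Let $T_d$ be the set of all numbers which are the threshold of some family.

Christofides and Markstr\"om showed in~\cite{CM1} that the extreme points of $T_2$ are $1/4$ and $2$, and in~\cite{CM2} that
\begin{equation}\label{two}
T_2=[1/4,4/3]\cup\{4n/(3n-1):n\ge1\}.
\end{equation}
The first of these results was recently extended by Christofides, Markstr\"om and Savvidou~\cite{CMS}. They proved that $\min T_d=2^{-d}$, that $\max T_d=d!$, and that cyclic groups have threshold $d!/2^d$; their results even allow $d$ to grow slowly. Zhi~\cite{Zhi} showed that all abelian groups of odd order have threshold $d!/2^d$ and described their critical window. As far as we know, no other points of $T_d$ have been identified for $d\ge3$.

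Here we extend~\eqref{two} to every $d$. Throughout the paper we put $k=d-1$. The formulas are simpler in terms of $t=d!/c$, which we call the \emph{level} of the family, so we let $R_d=\{d!/c:c\in T_d\}$. Set
\[
\delta=2^{-d}\binom{2d}{d},\qquad \theta=\frac{2d}{d+1},\qquad \gamma=2^k-1+2^{-k},\qquad \gamma'=1+(\delta-1)(2-2^{-k}),
\]
and $\eta=\min\{\gamma,\gamma'\}$.

An \emph{arrangement} $\pi$ of $l$ letters is one of the $2^ll!$ words in which each letter occurs exactly once, with exponent $\pm1$. Its value at $g_1,\dots,g_l$ is denoted by $w_\pi(g_1,\dots,g_l)$. A \emph{central pair} $(H,Z)$ is a finite group $H$ with a central elementary abelian $2$-subgroup $Z$, possibly trivial. Given such a pair, choose $h_1,\dots,h_l\in H$ and $z_{ij}\in Z$, for $1\le i\le j\le l$, independently and uniformly. Let $z_\pi$ be the product of the $z_{ii}$ over the letters $i$ inverted by $\pi$, and of the $z_{ij}$ over the pairs $i<j$ which $\pi$ puts out of order. Let $\mathcal W_l$ be the set of all elements $w_\pi(h_1,\dots,h_l)z_\pi$, and define the rational numbers
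\[
\omega(H,Z)=\E|\mathcal W_k|,\qquad
\lambda(H,Z)=|H|\min_{h\in H,\ s\in Z}\Pr\Bigl(h\in\mathcal W_d\ \Big|\ \prod_{i\le j}z_{ij}=s\Bigr).
\]

\begin{theorem}\label{Main}
For every $d\ge2$,
\[
R_d=[\eta,2^dd!]\ \cup\ [\delta,\theta\delta]\ \cup\bigcup_{(H,Z)}[\omega(H,Z),\lambda(H,Z)],
\]
where the last union is over all central pairs.
\end{theorem}

When $Z$ is trivial the corresponding interval is a single point. For $d=2$ the first two intervals make up $[3/2,8]$, and the levels below $3/2$ are the numbers $2-\alpha$, where $\alpha>1/2$ is the proportion of solutions of $h^2=1$ in a finite group. Wall's theorem~\cite{Wall} then gives~\eqref{two}. For $d=3$ we prove the classification which takes the place of Wall's, and obtain the following.

\begin{theorem}\label{Three}
The set $T_3$ is the union of the intervals $[\frac18,\frac{12}5]$ and $[\frac{64}{21},\frac{16}5]$, the sequences
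\[
\frac{24m^2}{10m^2-9m+3}\quad(m\ge1),\qquad \frac{48}{15-4^{-j}}\quad(j\ge0),\qquad \frac{48}{15-3\cdot2^{-j}-4^{1-j}}\quad(j\ge0),
\]
and the five points $\frac{3072}{1265}$, $\frac{192}{77}$, $\frac{18}{7}$, $\frac{1536}{595}$, $\frac{384}{145}$.
\end{theorem}

For $d\ge4$ we do not reduce the union over central pairs to a closed-form list, but its shape for large $d$ is simple.

\begin{theorem}\label{Large}
As $d\to\infty$, the sets $T_d/d!$ converge to $\{0\}\cup\{1/m:m\ge1\}$ in the Hausdorff metric.
\end{theorem}

Let $G^2$ denote the subgroup generated by the squares of $G$. Every family has a subsequence along which $|G^2|$ is bounded or tends to infinity. Theorem~\ref{Main} is therefore a consequence of the next three statements.

\begin{theorem}\label{Unbounded}
If a family with $|G^2|\to\infty$ has level $t$, then $t\in[\delta,\theta\delta]\cup[\eta,2^dd!]$.
\end{theorem}

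\begin{theorem}\label{Intervals}
The intervals $[\delta,\theta\delta]$ and $[\eta,2^dd!]$ lie in $R_d$.
\end{theorem}

\begin{theorem}\label{Bounded}
If a family with $|G^2|$ bounded has level $t$, then $t\in[\omega(H,Z),\lambda(H,Z)]$ for some central pair. Conversely, each such interval lies in $R_d$.
\end{theorem}

The detached interval in Theorem~\ref{Three} has no counterpart for diameter $2$. It comes from extraspecial $2$-groups. In a large group of this kind the central elements are slightly harder to reach than the others. Taking a direct product with copies of $C_2$ lets us vary their number, and with it the threshold.

Section~2 introduces the invariants which control the level and states a general criterion, which is proved in Section~3. Sections~4, 5 and~6 contain the proofs of Theorems~\ref{Unbounded}, \ref{Intervals} and~\ref{Bounded}. Theorems~\ref{Three} and~\ref{Large} are proved in Section~7.

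\section{Rearranged products and the distance from the identity}

Implied constants may depend on $d$. We count the identity as an involution, and $D_{2m}$ is the dihedral group of order $2m$. Let $W(g_1,\dots,g_l)$ be the set of values of all arrangements of $g_1,\dots,g_l$. It is closed under inversion and lies in a single coset of $G^2$. For independent uniform $g_i\in G$ put
\[
W=W(g_1,\dots,g_k),\qquad\omega(G)=\E|W|,\qquad\Lambda(x)=\Lambda_G(x)=N\Pr\bigl(x\in W(g_1,\dots,g_d)\bigr).
\]
We shall use the following observations.

\begin{itemize}
\item[(O1)] We have $1\le\omega(G)=\Lambda(1)\le\Lambda(x)\le\min\{2^dd!,|G^2|\}$. Indeed, shifting cyclically shows that $1\in W(g_1,\dots,g_d)$ if and only if $g_d\in W$, while putting $g_d$ first or last gives $\Lambda(x)\ge\E|Wx\cup Wx^{-1}\cup xW|$.
\item[(O2)] If $M$ is the number of arrangements of $g_1,\dots,g_d$ with value $x$, then by symmetry $\Lambda(x)=2^dd!\,\E(1/M\mid g_1\cdots g_d=x)$.
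\item[(O3)] If $K$ is normal in $G$, then $\omega(G/K)\le\omega(G)\le|K|\,\omega(G/K)$. We also have $\Lambda_{G\times C_2^m}(x,y)=\Lambda_G(x)$. If $x$ is a central involution, then replacing $g_1$ by $g_1x$ shows that $\Lambda(x)=\omega(G)$.
\item[(O4)] Call $y$ \emph{rare} if $\Pr(y\in WW)\le1/\log N$. As $|WW|$ is bounded, all but $O(\log N)$ elements are rare. If $x^2$ is rare, then $Wx$ and $Wx^{-1}$ are disjoint with high probability, so $\Lambda(x)\ge2\omega(G)-o(1)$.
\end{itemize}

Define $p_t$ by $p_t^dN^{d-1}=(d!/t)\log N$. Call a family \emph{tame} if $G$ has an abelian quotient whose order is $N^{1-o(1)}$ and has no odd prime factor less than or equal to $d$.

\begin{theorem}\label{General}
Let $t,\beta>0$ be fixed.
\begin{itemize}
\item[(a)] If $\sum_xN^{-\Lambda(x)/t}\le N^{o(1)}$, then for each $t'\in(0,t)$ the diameter of $\mathcal G(G,p_{t'})$ is at most $d$ with high probability.
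\item[(b)] Let $X$ be a set of at least $N^{\beta-o(1)}$ elements on which $\Lambda\le\beta t+o(1)$. Suppose that $\beta>1/2$, or that the family is tame and $X\cap G^2=\emptyset$. Then for each $t'>t$ the diameter of $\mathcal G(G,p_{t'})$ exceeds $d$ with high probability.
\end{itemize}
\end{theorem}

Taking $\beta=1$ and using (O1) and (O3), along subsequences if necessary, we get the following.

\begin{corollary}\label{Bounds}
If a family has level $t$, then $t\ge\limsup\omega(G)$, and $t\le v$ whenever $\Omega(N)$ elements satisfy $\Lambda(x)\le v+o(1)$. A family with $\omega(G)\to u$ and $\Omega(N)$ central involutions has level $u$.
\end{corollary}

To produce intervals we multiply by elementary abelian $2$-groups, as was done in~\cite{CM2}. Write $z(L)$ for the number of central involutions of a group $L$.

\begin{lemma}\label{Interpolate}
Let $L$ run through a family in which $\omega(L)\to u$ and all but $z(L)|L|^{o(1)}$ elements satisfy $\Lambda_L(x)\ge v-o(1)$. Suppose that either $z(L)\le|L|^{1/2+o(1)}$ and $v\le2u$, or $z(L)=|L|^{o(1)}$ and the family is tame. Then $[u,v]\subseteq R_d$.
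\end{lemma}

\begin{proof}
Let $t\in[u,v]$ and $\beta=u/t$. A diagonal argument shows that $R_d$ is closed, so in the first case we may assume that $\beta>1/2$. Choose $m\ge1$ so that $G=L\times C_2^m$ has $z(G)=N^{\beta+o(1)}$. By (O1) and (O3),
\[
\sum_xN^{-\Lambda(x)/t}\le N^{\beta-u/t+o(1)}+N^{1-v/t+o(1)}\le N^{o(1)}.
\]
Tameness passes from $L$ to $G$. So both parts of Theorem~\ref{General} apply, with $X$ the set of central involutions whose second coordinate is non-trivial.
\end{proof}

\section{Proof of Theorem~\ref{General}}

We follow the method of~\cite{CM1,CMS}, and separate off the words with few letters by Harris's inequality as in~\cite{Zhi}. See~\cite{AS} for the inequalities of Harris and Janson. Together they show that the probability that $S$ contains no edge of a $d$-uniform hypergraph $\mathcal H$ lies between $(1-p^d)^{|\mathcal H|}$ and $\exp(-p^d|\mathcal H|+\Delta)$. Here $\Delta$ is the sum of $p^{|e\cup f|}$ over pairs of distinct intersecting edges.

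Let $p=p_{t'}$, so that $Np=N^{1/d+o(1)}$. For $x\ne1$ let $\mathcal H_x$ consist of the $d$-element sets $\{g_1,\dots,g_d\}$ with $x\in W(g_1,\dots,g_d)$. Let $A_x$ be the event that $S$ contains none of them. Any one letter of an arrangement is determined by the value and the other letters. So for $0\le j<d$ each $j$-set lies in $O(N^{d-1-j})$ edges of $\mathcal H_x$. For $\mathcal H_x\cup\mathcal H_y$ this gives
\[
\Delta=O\Bigl(\sum_{j=1}^{d-1}N^{2d-2-j}p^{2d-j}\Bigr)=O\Bigl(\frac{\log^2N}{Np}\Bigr)=o(1).
\]
Hence, uniformly in $x$ and $y$, which may be equal,
\begin{equation}\label{joint}
\Pr(A_x\cap A_y)=(1+o(1))\exp(-p^d|\mathcal H_x\cup\mathcal H_y|).
\end{equation}

There are $\Lambda(x)N^{d-1}$ tuples with $x\in W(g_1,\dots,g_d)$, and $d!|\mathcal H_x|$ of them have distinct entries. Thus $\Pr(A_x)\ge(1-o(1))N^{-\Lambda(x)/t'}$. If $d\ge3$, only $O(N^{d-2})$ of these tuples have two equal entries, since a third entry is determined by the rest. In that case $\Pr(A_x)=N^{-\Lambda(x)/t'+o(1)}$. The same holds for $d=2$ unless $x$ has more than $N^{2/3}$ square roots, and then $S$ contains one of them with probability $1-o(1/N)$. Since $\Lambda\ge1$ and the graph is vertex-transitive, a union bound proves (a).

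For (b), we may assume that $1\notin X$. Let $B_x$ be the event that $x$ is the value of a word of length at most $d$ in at most $d-1$ distinct elements of $S$. We first arrange that $\Pr(B_x)=o(1)$ uniformly on $X$.

Suppose that $\beta>1/2$. The words in which some letter occurs exactly once contribute $O((Np)^{d-1}/N)=o(1)$ to $\Pr(B_x)$. Every other word has at most $d/2$ letters, so these words contribute $O((Np)^{d/2})=N^{1/2+o(1)}$ to $\sum_x\Pr(B_x)$. It is therefore enough to delete $N^{1/2+o(1)}$ elements from $X$.

Suppose instead that the family is tame and $x\notin G^2$. In a word with value $x$, some letter has odd exponent sum. This sum is coprime to the order of the abelian quotient, so the word is uniformly distributed in that quotient. Hence $\Pr(B_x)\le(Np)^{d-1}N^{-1+o(1)}=o(1)$.

Now let $Y$ count the $x\in X$ for which $A_x$ holds, so that $\E Y\ge N^{\beta(1-t/t')-o(1)}$. A $d$-set belongs to at most $2^dd!$ of the hypergraphs, so $\sum_yp^d|\mathcal H_x\cap\mathcal H_y|=O(\log N)$ for each $x$. Only $O(\log^2N)$ terms of this sum exceed $1/\log N$. By~\eqref{joint},
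\[
\E Y^2\le(1+o(1))(\E Y)^2+O(\log^2N)\E Y=(1+o(1))(\E Y)^2,
\]
and so $Y\ge\frac12\E Y$ with high probability. Harris's inequality gives $\Pr(A_x\cap B_x)\le\Pr(A_x)\Pr(B_x)$. So the expected number of $x\in X$ for which both events hold is $o(\E Y)$. With high probability some $x$ therefore satisfies $A_x$ but not $B_x$, and its distance from the identity exceeds $d$. \qed

\section{Proof of Theorem~\ref{Unbounded}}

For independent uniform $a,b\in G$ put $\kappa(G)=\Pr(ab=ba)$ and $\rho(G)=\Pr(a^2=b^2)$. The equation $(by)^2=b^2$ says that $b$ inverts $y$, and for given $y$ it has at most $|C_G(y)|$ solutions. Thus $\rho\le\kappa$. In particular no element has more than $N\sqrt\kappa$ square roots, a bound which appears in~\cite{CM1}.

\begin{lemma}\label{Free}
If $\kappa(G)\to0$, then $\omega(G)\to2^kk!$.
\end{lemma}

\begin{proof}
Consider the equation $w_\pi=w_\sigma$ for distinct $\pi,\sigma$. If a letter $g$ has different exponents in the two words, the equation can be written as $(gy)^2=y'$, with $y,y'$ not involving $g$. It then has probability at most $\sqrt\kappa$. Otherwise we may assume that all exponents are positive. Cancelling the common initial segment gives $g^{-1}yg=y'$, where $y,y'$ do not involve $g$ and $y$ is a non-empty product of distinct letters. This has probability at most $\kappa$.
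\end{proof}

Given a subgroup $A$ of index $2$, call its elements \emph{inner} and the other elements \emph{outer}. The group is \emph{generalised dihedral} over $A$ if all outer elements are involutions. Then $A$ is abelian, the outer elements invert it, and $G^2=A^2$.

We need two standard results. Neumann's theorem~\cite{Neumann} (see also~\cite{Eberhard}) says that if $\kappa(G)$ is bounded away from zero, then $G$ has normal subgroups $D\le B$ with $B/D$ abelian and with $|D|$ and $[G:B]$ bounded. Dietzmann's lemma~\cite[14.5.7]{Robinson}, in the form given by its usual proof, says that a conjugation-invariant set of boundedly many elements of bounded order generates a subgroup of bounded order.

\begin{lemma}\label{Structure}
Suppose that $|G^2|\to\infty$ and $\limsup\omega(G)<\gamma$. Then along a subsequence $G$ has a subgroup $A$ of index $2$ such that the squares of the outer elements generate a subgroup $K$ of bounded order.
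\end{lemma}

\begin{proof}
We may factor out normal subgroups of bounded order, since the hypotheses pass to the quotient and the conclusion lifts. By Lemma~\ref{Free} and Neumann's theorem, we may then assume that $G$ has an abelian normal subgroup $B$ with a fixed quotient $Q$. View $B$ additively as a $\mathbb ZQ$-module. Pass to a subsequence along which, for each $\xi\in\mathbb ZQ$, the size of $\xi B$ is bounded or tends to infinity. The $\xi$ of the first kind form a two-sided ideal, and we write $\equiv$ for congruence modulo this ideal.

Write $g_i=b_i\tau_i$, with $b_i\in B$ and $\tau_i$ in a transversal which we identify with $Q$. Condition on the $\tau_i$. Then
\[
w_\pi(g_1,\dots,g_k)=\Bigl(\sum_i\xi_i^\pi b_i\Bigr)w_\pi(\tau_1,\dots,\tau_k).
\]
Here, if $u\in Q$ is the image of the part of the word before letter $i$, the coefficient $\xi_i^\pi$ is $u$ when the exponent is $1$ and $-u\tau_i^{-1}$ when it is $-1$. Arrangements with incongruent coefficient vectors have the same value with probability $o(1)$.

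Call letter $i$ \emph{special} if $\tau_i\equiv-1$. Two distinct arrangements which differ only in the exponents of non-special letters have incongruent coefficients at the first letter where they differ. As $\gamma<2^k$, some element of $Q$ must be congruent to $-1$.

Let $Q_0$ be the subgroup $\{\tau\in Q:\tau\equiv\pm1\}$, and suppose that some $\tau_j\notin Q_0$. Consider the arrangements which list a subset $J$ of the special letters, then letter $j$, then the other special letters, and then the rest, each block in increasing order. Give the special letters exponent $1$ and the others arbitrary exponents. A special letter has coefficient congruent to $\pm1$ exactly when it lies in $J$. So these $2^k$ arrangements have pairwise incongruent coefficient vectors. If $Q_0\ne Q$, such a $j$ exists with probability at least $1-2^{-k}$, which gives $\omega(G)\ge\gamma-o(1)$. Hence $Q_0=Q$.

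If $1\equiv-1$, factor out the bounded submodule $2B+\sum_\tau(\tau-1)B$. Then $B$ consists of central involutions, so $G$ has boundedly many squares, all of bounded order. By Dietzmann's lemma this contradicts $|G^2|\to\infty$. So there is a surjective homomorphism $\epsilon:Q\to\{\pm1\}$ with $\tau\equiv\epsilon(\tau)$. Let $A$ be the preimage of its kernel, and factor out the bounded submodule $\sum_\tau(\tau-\epsilon(\tau))B$. Now each outer element $g$ inverts $B$, so $g^2$ depends only on the coset $Bg$. Moreover $g$ both centralises and inverts $g^{|Q|}$, so $g^{2|Q|}=1$. Dietzmann's lemma finishes the proof.
\end{proof}

We next count products in generalised dihedral groups. Suppose that $j$ of $l$ letters are outer. The \emph{pattern} of an arrangement assigns a sign $s_i$ to each letter. For an outer letter $s_i=(-1)^r$, where $r$ is the number of outer letters before it. For an inner letter $s_i$ is this sign multiplied by the exponent. There are $2^{l-j}\binom j{\lfloor j/2\rfloor}$ patterns. Comparing coefficients in $(2+X+X^{-1})^l=X^{-l}(1+X)^{2l}$ gives
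\[
\sum_{j\text{ even}}\binom lj2^{l-j}\binom j{j/2}=\binom{2l}l,\qquad
\sum_{j\text{ odd}}\binom lj2^{l-j}\binom j{\lfloor j/2\rfloor}=\binom{2l}{l+1}.
\]
So the expected number of patterns of $k$ random elements is $\delta$, and the case $j=0$ contributes $1$ to this expectation.

In a generalised dihedral group, fix an outer element $r$ and write each letter as $a_i$ or $a_ir$ with $a_i\in A$. An arrangement has value $(\prod a_i^{s_i})r^j$, so two different patterns give the same value with probability $1/|A^2|$. Using the union bound for the second statement, we obtain
\begin{equation}\label{dihedral}
\omega(G)=\delta-O(1/|G^2|),\qquad\Lambda(x)\le2^{1-d}\binom{2d}{d+1}=\theta\delta\quad\text{for outer }x.
\end{equation}

\begin{lemma}\label{Second}
Let $d\ge4$ and $|G^2|\to\infty$, and let $A$ and $K$ be as in the conclusion of Lemma~\ref{Structure}. If $K\ne1$, then $\omega(G)\ge\eta-o(1)$.
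\end{lemma}

\begin{proof}
Since $G/K$ is generalised dihedral, with high probability different patterns give disjoint sets of values. Suppose that all arrangements with some given pattern have the same value. If no letter is outer, the letters must commute pairwise.

Suppose that some letter is outer. For outer letters $r,r',r''$ and inner letters $a$, the pattern is preserved by the moves $r\to r^{-1}$, $a^{\pm1}r\to ra^{\mp1}$ and $rr'r''\to r''r'r$, and by exchanging adjacent inner letters. Hence the outer letters are involutions which invert the inner letters, and the inner letters commute. Three outer letters whose signs are not all equal can be placed consecutively in some order, so they satisfy $(rr'r'')^2=1$. This relation is symmetric in the three letters, and it says that $rr'$ and $rr''$ commute. It also holds for three letters of the same sign: if $e$ is an outer letter of the opposite sign, then $er,er',er''$ commute pairwise. Let $r$ be the first outer letter. Let $a_1,\dots,a_{k-1}$ be the inner letters together with the products $rr'$ for the other outer letters $r'$. We have shown that
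\begin{equation}\label{good}
r^2=1,\quad r\text{ inverts every }a_i,\quad\text{and the }a_i\text{ commute pairwise.}
\end{equation}

Given which letters are outer, $r$ and the $a_i$ are independent and uniform in their cosets of $A$. Let $P_1$ be the probability of~\eqref{good}, and let $P_0$ be the probability that $k$ random elements of $A$ commute pairwise. Outside these events every pattern gives at least two values, so
\[
\omega(G)\ge2\delta-P_0-(\delta-1)P_1-o(1).
\]

Suppose that $A$ is abelian. The outer involutions, if there are any, form a coset of a subgroup of $A$, which is proper because $K\ne1$. Under~\eqref{good} the independent elements $r,ra_1,\dots,ra_{k-1}$ are all involutions. So $P_1\le2^{-k}$ and $\omega(G)\ge\gamma'-o(1)$.

Suppose that $A$ is non-abelian. Then $a_1\in Z(A)$ with probability at most $1/4$. If $a_1\notin Z(A)$, each of the other $k-1$ elements is confined to a coset of $C_A(a_1)$. By induction on $k$, both $P_0$ and $P_1$ are at most $L_k$, where $L_1=1$ and $L_k=\frac14L_{k-1}+\frac34\cdot2^{1-k}$. Explicitly, $L_k=3\cdot2^{-k}-2\cdot4^{-k}$. (For $P_0$ this is Lescot's bound~\cite{Lescot}.) Thus $\omega(G)\ge\delta(2-L_k)-o(1)$. For $k=3$ we have $\delta(2-L_k)=\frac{1855}{256}>\frac{57}8=\gamma$. For $k=4$ we have $\delta(2-L_k)=\frac{14679}{1024}>\frac{1833}{128}=\gamma'$. For $k\ge5$ we have $2^{-k}\delta\le\frac{231}{512}$, and so $\delta(2-L_k)-\gamma'\ge1-2^{-k}-2^{1-k}\delta>0$.
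\end{proof}

\begin{proof}[Proof of Theorem~\ref{Unbounded}]
By (O1) and Corollary~\ref{Bounds}, $\limsup\omega(G)\le t\le2^dd!$. Assume that $t<\eta$. Then Lemma~\ref{Structure} applies, and~\eqref{dihedral} for $G/K$ gives $t\ge\delta$. If $d\le3$, then $\eta\le\theta\delta$ and we are done. If $d\ge4$, Lemma~\ref{Second} shows that eventually $K=1$. Then $t\le\theta\delta$ by~\eqref{dihedral} and Corollary~\ref{Bounds}.
\end{proof}

\section{Proof of Theorem~\ref{Intervals}}

We apply Lemma~\ref{Interpolate} to four kinds of groups, passing to subsequences so that $\omega$ converges. For a prime power $q$, let $E(r,q)$ be the Heisenberg group on $\F_q^r\times\F_q^r\times\F_q$, with product $(a,b,z)(a',b',z')=(a+a',b+b',z+z'+a\cdot b')$. Its commutator map induces a non-degenerate alternating form $\langle\cdot,\cdot\rangle$ on the central quotient $\F_q^{2r}$.

\smallskip
(a) \emph{The interval $[2^kk!,2^dd!]$.} Let $L=E(q,q)$, with $q$ running through the odd primes. This family is tame, $z(L)=1$, the centre has order $|L|^{o(1)}$, and $\omega(L)\le2^kk!$. Let $x$ be non-central and condition on $g_1\cdots g_d=x$. Let $v_i$ and $v$ be the images of $g_i$ and $x$ in the central quotient.

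An arrangement which inverts a non-empty set $I$ of letters can have value $x$ only if $\sum_{i\in I}v_i=0$. This is impossible if $I$ contains every letter, and has probability $o(1)$ otherwise. A non-trivial reordering which inverts no letter has value $x$ only if $\sum\langle v_i,v_j\rangle=0$, the sum being over the pairs $i<j$ out of order. After substituting $v_d=v-v_1-\dots-v_k$, this sum is a polynomial of degree at most $2$. It is non-zero: it has a non-zero linear part if $d$ occurs in one of the pairs, and is unchanged otherwise. So it vanishes with probability at most $2/q$. By (O2), $\Lambda(x)=2^dd!-o(1)$, as required.

\smallskip
(b) \emph{The interval $[2^k,2^kk!]$.} By Lemma~\ref{Free}, some direct power $F_s$ of $D_8$ has $2\omega(F_s)>2^kk!$. Choose groups $1=F_0,F_1,\dots,F_s$, each the quotient of the next by a subgroup of order $2$. Let $u_i=\lim\omega(F_i\times C_m)$ along a sequence of odd primes $m$. Elements of $F_i\times C_m$ have boundedly many square roots, so (O4) and Lemma~\ref{Interpolate} give $[u_i,2u_i]\subseteq R_d$. These intervals cover $[2^k,2^kk!]$, since $u_0\le2^k$, $u_{i+1}\le2u_i$ and $2u_s>2^kk!$.

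\smallskip
(c) \emph{The interval $[\gamma,2^k]$.} Let $L=C_2^r\wr C_2=V\rtimes\langle\tau\rangle$, with $r\to\infty$. Here $|L|=2^{2r+1}$ and $z(L)=2^r$. The map $y(v)=[v,\tau]=(v\tau)^2$ is a $2^r$-to-one homomorphism from $V$ onto $Z(L)$. If $g_i\in v_i\langle\tau\rangle$, then $W$ lies in a coset of the subgroup generated by the $y(v_i)$. So $|W|\le2^k$, and $|W|=1$ if every letter is in $V$. Thus $\omega(L)\le\gamma$.

The complement of any subgroup of index $2$ contains at least $|L|/4$ elements outside $V$, and so has unboundedly many squares. By Lemma~\ref{Structure}, $\omega(L)\to\gamma$. It follows that with high probability $|W|=2^k$ unless every letter is in $V$.

By (O4), all but $O(2^r\log|L|)$ elements outside $V$ have $\Lambda\ge2\gamma-o(1)$. Let $x\in V$ with $y(x)$ rare, which again excludes $O(2^r\log|L|)$ elements. With probability $1/2$ the set $W$ lies outside $V$, and then $xW=Wy(x)x$. So (O1) gives $\Lambda(x)\ge\gamma+2^{k-1}-o(1)$. Hence Lemma~\ref{Interpolate} applies with $v=2^k$.

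\smallskip
(d) \emph{The dihedral intervals.} Fix $q\ge1$ and let $L=D_{2m}\times C_{2q}$, with $m$ running through the odd primes and $A=C_m\times C_{2q}$. Put $u_q=\omega(C_{2q})$. If some letter is outer, every pattern can be realised with any prescribed exponents, by putting each inner letter just before or just after the first outer letter. The set of values is then the product of its projections to the two factors. If no letter is outer, then $|W|=2^k$ with high probability. Therefore
\[
\omega(L)\to y_q:=1+(\delta-1)u_q.
\]

Distinct patterns with an odd number of outer letters are not negatives of each other, so they are linearly independent modulo $m$. Hence the union bound in~\eqref{dihedral} is asymptotically sharp for $D_{2m}$. By (O1) for $C_{2q}$, every outer $x\in L$ has $\Lambda(x)\ge\theta\delta u_q-o(1)\ge\theta y_q-o(1)$. By (O4), all but $O(\log|L|)$ inner elements have $\Lambda\ge2y_q-o(1)$. Thus $[y_q,\theta y_q]\subseteq R_d$. Note that $y_1=\delta$ and $y_2=\gamma'$.

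\smallskip
For $d\le4$ we have $\eta=\gamma$, and the proof is complete. For $d\ge5$ it remains to cover $[\gamma',2^k]$. The number $u_q$ is the expected number of distinct subset sums of $k$ random elements of $C_q$. The expected number of ordered pairs of subsets with equal sums is $2^k+(4^k-2^k)/q$. By the inequalities of Cauchy--Schwarz and Jensen,
\[
\frac q{1+(q-1)2^{-k}}\le u_q\le q.
\]
For $2\le q\le2^{k-2}$ this gives $u_{q+1}/u_q\le1+1/q+q2^{-k}\le13/8<\theta$, and so $y_{q+1}\le\theta y_q$. For $q=2^{k-2}$ we have $u_q\ge2^k/5$ and $\delta-1>5$, so $y_q>2^k$. The intervals $[y_q,\theta y_q]$ therefore cover $[\gamma',2^k]$. \qed

\section{Proof of Theorem~\ref{Bounded}}

Say that a family has \emph{type} $(H,Z)$ if $G=HE$ for subgroups with
\[
H\cap E=Z\le Z(G),\qquad E^2\le Z,\qquad[E,G]\le Z,
\]
and if, for every non-trivial character $\chi$ of $Z$, the rank of the alternating form $\chi([\cdot,\cdot])$ on the $\F_2$-space $V=E/Z$ tends to infinity. The reduction to forms of large rank below is in the spirit of Eberhard's amplification of Neumann's theorem~\cite{Eberhard}.

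\begin{lemma}\label{Type}
Every family with $|G^2|$ bounded has a subsequence of some type $(H,Z)$.
\end{lemma}

\begin{proof}
Put $K=G^2$. Conjugacy classes have size at most $|K|$, so the centraliser of a bounded set has bounded index. Let $T$ be a transversal of $C_G(K)$, and let $E_0=C_G(K\cup T)$. The square of an element of $E_0$ commutes with $C_G(K)$ and with $T$, so it is central in $G$. Commutators in $E_0$ are therefore central involutions, and $e\mapsto e^4$ is a homomorphism on $E_0$. Its kernel $E$ has bounded index, and $Z=E^2$ is an elementary abelian $2$-subgroup of $K\cap Z(G)$.

Consider all choices of a subsequence and of subgroups $E^2\le Z\le E$, where $E$ has bounded index and $Z\le K\cap Z(G)$ is an elementary abelian $2$-group of constant order. Take one with $|Z|$ least. Suppose that some form $\chi([\cdot,\cdot])$ with $\chi\ne1$ had bounded rank along a subsequence. On its radical $e\mapsto\chi(e^2)$ is a homomorphism, and replacing $E$ by the kernel would allow us to replace $Z$ by $\ker\chi$. So the rank condition holds. It survives when $E$ is replaced by a subgroup of bounded index containing $Z$.

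Replace $E$ by the centraliser in $E$ of a transversal of $E$. Then $[E,G]\le Z$. Next replace $E/Z$ by a complement of $(E\cap K)/Z$, so that $E\cap K=Z$. Finally let $H/K$ be a complement of $EK/K$ in $G/K$. Then $G=HE$, $H\cap E=Z$, and $|H|$ is bounded. So $(H,Z)$ is constant up to isomorphism along a subsequence.
\end{proof}

Call $x$ \emph{generic} if $[E,x]=Z$. We shall use the fact that if the polar form of a quadratic polynomial $f$ over $\F_2$ has rank $r$, then $|\E(-1)^f|\le2^{-r/2}$.

\begin{lemma}\label{Model}
In a family of type $(H,Z)$ we have $\omega(G)\to\omega(H,Z)$. Every generic element satisfies $\Lambda(x)\ge\lambda(H,Z)-o(1)$, and $\Omega(N)$ elements satisfy $\Lambda(x)\le\lambda(H,Z)+o(1)$.
\end{lemma}

\begin{proof}
Write $g_i=h_ie_i$, with $h_i\in H$ and $e_i\in E$ independent and uniform, and let $v_i=e_iZ$. The commutator map $E\times G\to Z$ is multiplicative in each variable. Moving the $e_i$ to the right and sorting them gives
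\[
w_\pi(g_1,\dots,g_l)=w_\pi(h_1,\dots,h_l)\,z_\pi\,e^*,\qquad e^*=e_1\cdots e_l\prod_{i<j}[e_i,h_j],
\]
where $z_\pi$ is formed from
\[
z_{ii}=e_i^2[e_i,h_i],\qquad z_{ij}=z_{ji}=[e_i,e_j][e_i,h_j][e_j,h_i]\quad(i\ne j).
\]
Fix the $h_i$. For characters $\chi_{ij}$ of $Z$, the product $\prod_{i\le j\le k}\chi_{ij}(z_{ij})$ equals $(-1)^f$ for a quadratic polynomial $f$ in $v_1,\dots,v_k$. The $(i,j)$ block of its polar form is $\chi_{ij}([\cdot,\cdot])$. So the mean is $o(1)$ unless every $\chi_{ij}$ is trivial. The array $(z_{ij})_{i\le j\le k}$ is thus asymptotically uniform, and $\omega(G)\to\omega(H,Z)$.

Now take $l=d$ and a generic element $x=he$, with $h\in H$ and $e\in E$. For $x$ to be a value we need $e^*\in eZ$, which has probability $|H|/N$. Multiplying $h_d$ and $e_d$ by the same element of $Z$ does not change $g_d$, so we may condition on $e^*=e$. Hence
\[
\Lambda(x)=|H|\Pr\bigl(h=w_\pi(h_1,\dots,h_d)z_\pi\text{ for some }\pi\ \big|\ e^*=e\bigr).
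\]
Under this conditioning $h_1,\dots,h_d,v_1,\dots,v_k$ are still independent and uniform. Fix the $h_i$. We may assume that $h_1\cdots h_d\in hH^2Z$, as otherwise the event fails for every array $(z_{ij})$. Since $H^2Z$ centralises $E$, we then have
\[
\prod_{i\le j\le d}z_{ij}=e^2[e,h]=:s,\qquad y_i:=\prod_{j\ne i}z_{ij}=[e_i,x][e,h_i]\quad(i\le k).
\]
Arrays with product $s$ correspond bijectively to the data $(z_{ij})_{i\le j\le k}$ and $(y_i)_{i\le k}$. A character of these data which involves some $z_{ij}$ has mean $o(1)$ as before, because the $y_i$ are affine in the $v_i$. A non-trivial character involving only the $y_i$ has mean zero, because $x$ is generic. So, uniformly over generic $x$,
\[
\Lambda(x)=|H|\Pr\Bigl(h\in\mathcal W_d\ \Big|\ \prod_{i\le j}z_{ij}=s\Bigr)+o(1).
\]

Finally, fix $h$ and let $e$ be uniform. By the rank condition $e^2[e,h]$ is asymptotically uniform in $Z$. If $he$ is not generic, then $\chi([\cdot,e])=\chi([\cdot,h])$ on $E$ for some $\chi\ne1$, and this has probability $o(1)$. So every pair $(h,s)$ arises from $\Omega(N)$ generic elements.
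\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bounded}]
The first assertion follows from Lemmas~\ref{Type} and~\ref{Model} and Corollary~\ref{Bounds}. For the converse, if $Z=1$ then $\omega(H,Z)=\lambda(H,Z)=\omega(H)$ by (O1), and this is the level of the family $H\times C_2^m$. Otherwise let $L$ be the central product of $H$ and $E(r,|Z|)$ over $Z$, with $r\to\infty$. This family is tame and has type $(H,Z)$. Every element outside $H$ is generic, and in particular $z(L)\le|H|$. Lemmas~\ref{Model} and~\ref{Interpolate} give the whole interval.
\end{proof}

\section{Proofs of Theorems~\ref{Three} and~\ref{Large}}

We take the shorter proof first.

\begin{proof}[Proof of Theorem~\ref{Large}]
Let $L$ be a subgroup of index $i$ in $G$ which does not contain $G^2$. By the Frobenius--Schur formula, $i\Pr(g^2\in L)$ is the sum of the indicators of the irreducible constituents of the permutation character on $G/L$, counted with multiplicity. There are $a=[G:LG^2]\le i/2$ real linear constituents and at most $(i-a)/2$ non-linear ones. So $\Pr(g^2\in L)\le3/4$.

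Apply this to the right stabiliser of $X=W(g_1,\dots,g_j)$, which has order at most $|X|$. If $|X|<|G^2|$, then $Xg_{j+1}\ne Xg_{j+1}^{-1}$ with probability at least $1/4$, and then adding the letter $g_{j+1}$ increases the number of values. Hence $\omega(G)\ge\E\min\{|G^2|,1+B\}$, where $B$ is binomial with parameters $k$ and $1/4$.

Given a family of level $t$, pass to a subsequence with $|G^2|\to m\in\{1,2,\dots,\infty\}$. By (O1) and Corollary~\ref{Bounds}, $\E\min\{m,1+B\}\le t\le m$. So $1/t-1/m\to0$ as $d\to\infty$, uniformly over all families. Every finite $m$ occurs, for the family $C_{2m}\times C_2^n$.
\end{proof}

For the rest of this section $d=3$. Then $\delta=5/2$ and $\eta=13/4<\theta\delta$, so $[5/2,48]\subseteq R_3\subseteq[1,48]$. Our task is to find the groups with $\omega(G)<5/2$.

Let $(a,b,c)$ be a uniform triple of elements with $abc=1$. Say that a subset of the three letters \emph{holds} if the product is still $1$ after these letters are inverted. This happens exactly when the product of their squares, taken in order, is $1$. In particular $\{a,b,c\}$ holds if and only if $a$ and $b$ commute.

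The sets which hold are closed under symmetric difference. Up to cyclic symmetry, the only case needing an argument is $a^2b^2=b^2c^2=1$. Here $b$ inverts $c$ and centralises $c^2=b^{-2}$, so $a^2c^2=c^4=1$. Thus the number $\nu$ of sets which hold is $1$, $2$, $4$ or $8$, and so $8/\nu\ge6-\nu$. Allowing for cyclic shifts and inversion, exactly $6\nu$ arrangements have value $1$. Writing $\alpha$ for the proportion of involutions, we get from (O1) and (O2) that
\begin{equation}\label{count}
\omega=\E(8/\nu)\ge5-3\alpha-3\rho-\kappa.
\end{equation}
If $A$ has index $2$, then by cyclic symmetry
\begin{equation}\label{split}
\omega(G)=\tfrac14\omega(A)+\tfrac34X,\qquad\text{where }X=\E(8/\nu\mid a,b\notin A).
\end{equation}
In this situation $\iota$ denotes the proportion of outer elements which are involutions.

An abelian group with $|G^2|=m$ has $\omega=\phi(m):=4-6/m+3/m^2$, the expected size of $\{1,u,v,uv\}$ for uniform $u,v\in G^2$. By~\eqref{split}, a generalised dihedral group with $|G^2|=m$ has
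\begin{equation}\label{dih3}
\omega=\tfrac14\phi(m)+\tfrac34\Bigl(2-\frac1m\Bigr)=\frac{10m^2-9m+3}{4m^2}.
\end{equation}
Similarly $\omega(C_2^r\wr C_2)=\frac14+\frac34\phi(2^r)$, which exceeds $5/2$ for $r\ge3$.

Let $q$ be a quadratic form over $\F_2$ whose polar form has rank $2j$. Its bias $\beta(q)=\E(-1)^q$ is $2^{-j}$, $-2^{-j}$ or $0$. We say accordingly that $q$ is of \emph{kind} $j^+$, $j^-$ or $j^0$. The probability that $q$ vanishes on the span of two random vectors is
\[
P(q)=\tfrac18\bigl(1+3\beta+3\beta^2+4^{-j}\bigr).
\]
Table~\ref{T1} lists some values. All other kinds have $P(q)<5/32$. If $|G^2|\le2$, then squaring is a quadratic form $q$ on $G/G^2$, and $\omega(G)=2-P(q)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
kind & $0^+$ & $1^+$ & $2^+,\,0^0$ & $3^+$ & $1^0$ & $2^0$ & $1^-,\,2^-$\\ \hline
$128P(q)$ & 128 & 56 & 32 & 23 & 20 & 17 & 8\\ \hline
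\end{tabular}
\medskip
\caption{}\label{T1}
\end{table}

Call $G$ \emph{exceptional} if $|G^2|=4$, $[G:Z(G)]\le32$, and $(\omega,\alpha)$ is one of
\[
\bigl(\tfrac{145}{64},\tfrac58\bigr),\qquad\bigl(\tfrac{595}{256},\tfrac9{16}\bigr),\qquad\bigl(\tfrac{77}{32},\tfrac12\bigr),\qquad\bigl(\tfrac{1265}{512},\tfrac12\bigr),
\]
with $\rho=3/8$ in the third case.

\begin{lemma}\label{Four}
If $|G^2|=4$ and $\omega(G)<5/2$, then $G$ is generalised dihedral or exceptional. All four exceptional values occur.
\end{lemma}

\begin{proof}
Put $K=G^2$. There are three cases.

\smallskip
(a) \emph{$K=\langle s\rangle$ is cyclic and central.} Commutators are central involutions, so $g\mapsto g^4$ is a homomorphism whose kernel $G_0$ has index $2$. For $a,b\notin G_0$, the squares $a^2,b^2$ each generate $K$ and $c^2\in\langle s^2\rangle$. So $\nu=4$ if $ab=ba$ and $a^2b^2=1$, and $\nu=2$ otherwise. Replacing $b$ by $bs$ multiplies $a^2b^2$ by $s^2$ and does not affect commutation. Hence
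\begin{equation}\label{cyc}
\omega(G)=\tfrac14\omega(G_0)+\tfrac34\bigl(4-\Pr(ab=ba\mid a,b\notin G_0)\bigr)\ge\tfrac52.
\end{equation}

\smallskip
(b) \emph{$K$ is not central.} As $G$ is a $2$-group, $A=C_G(K)$ has index $2$ and $K\cap Z(G)=\langle z\rangle$ has order $2$. Outer squares lie in $\langle z\rangle$, so $G/\langle z\rangle$ is generalised dihedral. Outer elements therefore invert all squares, and hence $K$. Thus $K=\langle s\rangle$ is cyclic and $A$ is a group as in (a). Let $A_0$ be the kernel of the fourth power map on $A$. Let $\iota_1,\iota_2$ be the proportions of involutions in the two outer cosets of $A_0$.

If $a,b$ lie in different outer cosets, then $c^2$ generates $K$. So $8/\nu$ is $2$ if $a^2=b^2=1$, and $4$ otherwise. If they lie in the same outer coset, then $8/\nu$ is $1$ if $a^2=b^2=c^2=1$, and $2$ otherwise. Replacing $b$ by $bs$ fixes $b^2$ and multiplies $c^2$ by $z$. Therefore
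\[
X=3-\iota_1\iota_2-\tfrac18(\iota_1^2+\iota_2^2)\ge3-\tfrac54\iota^2.
\]
Since $\omega(A)\ge5/2$, we need $X<5/2$, and so $\iota>5/8$. For fixed outer $g$, the map $x\mapsto(xg)^2$ is a quadratic polynomial on $A/K$ whose polar form is the commutator. So either $\iota=1$ and $G$ is generalised dihedral, or $[A:Z(A)]=4$ and the outer non-involutions form one coset of $Z(A)$. In the latter case $[G:Z(G)]\le8|K|=32$, and there are two possibilities.

If $Z(A)\le A_0$, then $\{\iota_1,\iota_2\}=\{1,1/2\}$, the group $A_0$ is of kind $0^0$, and the probability in~\eqref{cyc} for $A$ is $1/2$. This gives $\omega(A)=49/16$, $X=75/32$ and $\omega(G)=323/128>5/2$.

Otherwise $\iota_1=\iota_2=3/4$, the group $A_0$ is of kind $1^0$, and that probability is $5/8$. This gives $\omega(A)=383/128$, $X=147/64$, $\omega(G)=1265/512$ and $\alpha=1/2$.

\smallskip
(c) \emph{$K=C_2^2$ is central.} Squaring gives three non-zero quadratic forms $q_1$, $q_2$ and $q_3=q_1+q_2$ on $G/K$, and every such triple comes from a group. Put $P_i=P(q_i)$ and $\beta_i=\beta(q_i)$, and let $P=\Pr(a^2=b^2=c^2=1)$. Here $8/\nu=|\langle a^2,b^2,c^2\rangle|$, and so
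\[
\omega=4-2(P_1+P_2+P_3)+3P.
\]
Also $4\alpha=1+\sum\beta_i$ and $4\rho=1+\sum\beta_i^2$. Some $P_i$ must exceed $1/4$, so we may take $q_1=xy$ for independent linear forms $x,y$.

Suppose that $q_2$ is also of kind $1^+$. Compare the two planes spanned by the linear factors of $q_1$ and of $q_2$. Up to a change of variables and an exchange of the two forms, $q_2$ is one of
\[
x(x+y),\qquad xw,\qquad w(x+y),\qquad ww',\qquad w(w+x+y),
\]
with $x,y,w,w'$ independent. In the last case both forms vanish where $x+y=1$, so $G$ is generalised dihedral. In the first four, $q_3$ is of kind $1^+$, $1^+$, $1^0$, $2^+$ and $P=\frac14,\frac{19}{64},\frac5{32},\frac{49}{256}$, respectively. So $\omega=\frac52,\frac{145}{64},\frac{77}{32},\frac{595}{256}$, and the last three of these groups are exceptional.

We may now assume that $P_3\le P_2\le1/4$. The condition $\omega<5/2$ reads
\begin{equation}\label{need}
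P_2+P_3>\tfrac5{16}+\tfrac32P.
\end{equation}
Let $q_x,q_y,q_{xy}$ be the restrictions of $q_2$ to $x=0$, to $y=0$, and to $x=y=0$. The form $xy$ vanishes on a subspace only if $x$ or $y$ does. Inclusion--exclusion gives $P\ge\frac14P(q_x)$ and
\[
P=\tfrac14P(q_x)+\tfrac14P(q_y)-\tfrac1{16}P(q_{xy}),\qquad\beta_2+\beta_3=\beta(q_x)+\beta(q_y)-\tfrac12\beta(q_{xy}).
\]
By~\eqref{need} we have $P_2>5/32$, so $q_2$ is of kind $3^+$, $0^0$ or $2^+$.

If it is of kind $3^+$, then $q_x$ is of kind $3^+$, $2^+$ or $2^0$. So $P\ge17/512$ and~\eqref{need} fails. If it is of kind $0^0$, then either $q_2=(x+y)^2$ and $P_3=1/16$, or $q_2=w^2$, $P_3=5/32$ and $P=7/64$. Again~\eqref{need} fails.

Finally let $q_2$ be of kind $2^+$. Table~\ref{T2} lists the possibilities. In the first three columns neither $x$ nor $y$ vanishes on the radical of $q_2$, and in the next two only $y$ does. In the last six both do. They are then dual to two vectors of the non-degenerate $4$-dimensional quotient, and the columns correspond to the values of $q_2$ at these vectors and at their sum.

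\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$q_x$ & $2^+$ & $2^+$ & $2^+$ & $2^+$ & $2^+$ & $1^+$ & $1^+$ & $1^+$ & $1^+$ & $1^0$ & $1^0$\\ \hline
$q_y$ & $2^+$ & $2^+$ & $2^+$ & $1^+$ & $1^0$ & $1^+$ & $1^+$ & $1^0$ & $1^0$ & $1^0$ & $1^0$\\ \hline
$q_{xy}$ & $2^+$ & $1^+$ & $1^0$ & $1^+$ & $1^0$ & $0^+$ & $1^+$ & $0^0$ & $1^+$ & $1^-$ & $0^0$\\ \hline\hline
$8\beta_3$ & 1 & 0 & 2 & 2 & 0 & 2 & 4 & 2 & 0 & 0 & $-2$\\ \hline
$512P$ & 56 & 50 & 59 & 74 & 47 & 80 & 98 & 68 & 62 & 38 & 32\\ \hline
\end{tabular}
\medskip
\caption{}\label{T2}
\end{table}

The seventh column is excluded by $P_3\le1/4$. The polar form of $q_3$ is non-zero, so $P_3\le5/32$ when $\beta_3=0$. For $8\beta_3=2,1,0,-2$, inequality~\eqref{need} therefore requires $512P$ to be less than $64,40,32,0$, respectively. Only the third column survives. There the forms depend on five variables, $\omega=1265/512$ and $\alpha=1/2$.
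\end{proof}

We use Wall's theorem~\cite{Wall} in the following form. A group with $\alpha>1/2$ is generalised dihedral, or is the direct product of an elementary abelian $2$-group with $D_8\times D_8$, with an extraspecial $2$-group, or with $C_2^r\wr C_2$.

We also use two classical facts. A non-abelian group has $\kappa\le5/8$, and an automorphism which inverts more than three quarters of a group inverts all of it. So a group which is not an elementary abelian $2$-group has $\alpha\le3/4$ and $\rho\le5/8$. Likewise $\iota<1$ implies $\iota\le3/4$, and even $\iota\le1/2$ when $A$ is abelian.

\begin{lemma}\label{Classify}
If $\omega(G)<5/2$, then $|G^2|\le2$, or $G$ is generalised dihedral, exceptional, or of the form $C_3\times C_2^n$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample of least order. By Lemma~\ref{Four}, $|G^2|\notin\{1,2,4\}$. Wall's theorem gives $\alpha\le1/2$, and then~\eqref{count} and $\rho\le\kappa$ give $\kappa>1/4$. Among the minimal normal subgroups of $G$ contained in $G^2$, let $M$ have the largest order. Bars refer to $\bar G=G/M$, which satisfies the conclusion by (O3).

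\smallskip
\emph{Suppose first that $|M|>2$.} If every irreducible character of $G$ which is non-trivial on $M$ has degree at least $f$, then counting characters gives
\[
\kappa\le\bar\kappa/|M|+(1-1/|M|)f^{-2}.
\]
If $M$ is non-abelian, then $|M|\ge60$ and we can take $f=3$, contradicting $\kappa>1/4$. So $M$ is abelian. By Clifford's theorem we can take $f$ to be the least length of a $G$-orbit of non-trivial characters of $M$, and then $|M|>f$. If $f\ge4$, we get $\kappa\le1/4$. If $f=3$, we get $\kappa\le\bar\kappa/4+1/12$, so $\bar G$ is abelian and maps onto $C_3$. Then $\alpha,\rho,\kappa\le1/3$, contrary to~\eqref{count}.

Thus some non-trivial character of $M$ has a stabiliser $A$ of index at most $2$. As $A$ is normal and $M$ is irreducible, $A=C_G(M)$ and $|M|$ is an odd prime. Multiplying an element of $A$ by a random element of $M$ makes its square uniform in a coset of $M$. So~\eqref{count} gives
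\[
\omega(A)\ge5-\alpha(A/M)-\rho(A/M)-\kappa(A)\ge2.
\]
Either $A=M\times C_2^n$, or this bound is at least $29/8-\kappa(A)$. If $A=G$, it follows that $G=M\times C_2^n$, and $\phi(|M|)<5/2$ forces $|M|=3$. So $A$ has index $2$ and the outer elements invert $M$. Note that $\omega(A)\ge3$ if $A$ is non-abelian.

Take $a,b$ outer and multiply $b$ by a random element of $M$. This fixes $a^2$ and $b^2$, and makes $c^2$ uniform in a coset of $M$. If $a^2=b^2=1$, the mean of $8/\nu$ is at least $5/3$. Suppose instead that, say, $a^2\ne1$. Then $\nu\le4$, with equality only if $c^2\in\{1,a^{-2}\}$. We have $a^2\notin M$, because $a$ centralises its square. So equality has probability at most $1/3$, and the mean of $8/\nu$ is at least $10/3$. By~\eqref{split},
\[
\omega(G)\ge\tfrac52-\tfrac54\iota^2+\tfrac14\omega(A).
\]
This exceeds $5/2$ whether $A$ is abelian or not, a contradiction.

\smallskip
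\emph{Suppose now that $|M|=2$.} The group $\bar G$ has a normal subgroup of odd order and $2$-power index. Its preimage is $M\times O$, where $O\le G^2$ is normal in $G$ and has odd order. By the choice of $M$ we have $O=1$. So $G$ is a $2$-group with $|G^2|\ge8$. Hence $\bar G$ is exceptional, or generalised dihedral with $m=|\bar G^2|\ge4$.

In the dihedral case take $a,b$ outer. Let $U$ be the indicator of $a^2=b^2=1$, and $U'$ the indicator of $\bar c^2=1$. Then $8/\nu\ge(2-U)(2-U')$. The event $U'=1$ says that $a$ and $b$ lie in the same one of $m$ classes of equal size. So $\E UU'\ge\iota^2/m$ by Cauchy--Schwarz. Hence $X\ge(2-\iota^2)(2-1/m)\ge\frac{23}{16}\cdot\frac74$. As $\omega(A)\ge\phi(m)\ge\frac{43}{16}$, we get $\omega(G)\ge\frac{655}{256}>\frac52$.

In the first two exceptional cases, let $\vartheta=\bar\alpha-\alpha\in[\bar\alpha-\frac12,\frac58]$. This is the proportion of elements whose square generates $M$. If one of $a,b,c$ is such an element, then $\nu<\bar\nu$. The three letters are pairwise independent, so $\omega-\bar\omega\ge3\vartheta(1-\vartheta)$. This is at least $21/64$ in the first case and $45/256$ in the second. In both, $\omega\ge5/2$.

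In the last two exceptional cases, we use the fact that $\rho N$ is the number of real irreducible characters. Those which are non-trivial on $M\le G^2$ have degree at least $2$, so $\rho\le\bar\rho/2+1/8$. Let $i$ be the number of two-letter sets which hold in $\bar G$ but not in $G$. Then $\nu\le\bar\nu/2$ if $i\ge1$, and $\nu\le\bar\nu/4$ if $i=3$. So $8/\nu-8/\bar\nu\ge i/2$, and
\[
\omega-\bar\omega\ge\tfrac32(\bar\rho-\rho)\ge\tfrac34\bigl(\bar\rho-\tfrac14\bigr).
\]
In the third case this is $3/32$. In the fourth, $\bar\alpha=1/2$ and $|\bar G^2|=4$ imply $\bar\rho\ge1/3$, so it is at least $1/16$. Again $\omega\ge5/2$, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Three}]
For the pair $(C_2,C_2)$, the set $\mathcal W_l$ is all of $C_2$ unless every $z_{ij}$ is trivial, in which case it is a uniform singleton. So $\omega(C_2,C_2)=2-1/8$ and $\lambda(C_2,C_2)=2-1/32$. By Theorem~\ref{Main}, $R_3$ contains $[5/2,48]$, $[15/8,63/32]$, and $\omega(H)$ for every finite group $H$.

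Conversely, consider a family of level $t<5/2$. By Theorem~\ref{Unbounded}, $|G^2|$ is bounded. By Corollary~\ref{Bounds}, Lemma~\ref{Classify} applies to all but finitely many members. After passing to a subsequence there are two possibilities. In the first, $|G^2|=2$ and the rank of the commutator form tends to infinity. The family then has type $(C_2,C_2)$, so $t\in[15/8,63/32]$. In the second, $[G:Z(G)]$ is bounded and $\omega(G)$ is constant. There are then $\Omega(N)$ central involutions, so $t=\omega(G)$.

The values of $\omega$ allowed by Lemma~\ref{Classify} are those in~\eqref{dih3}, the four exceptional values, $\phi(3)=7/3$, and the numbers $2-P(q)$. The last equal $(15-4^{-j})/8$ for kind $j^0$ and $(15-3\cdot2^{-j}-4^{1-j})/8$ for kind $j^+$. For kind $j^-$ they lie in $[15/8,63/32]$. Applying $t\mapsto6/t$ gives the stated set.
\end{proof}

\section{Conclusion and open problems}

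Each endpoint in Theorem~\ref{Main} can be found by a finite computation, but there are infinitely many central pairs and their intervals overlap. A closed form for $T_4$ would need a classification of the groups with $\omega(G)<57/8$ when $k=3$. In that case the two explicit intervals are $[35/8,7]$ and $[57/8,384]$, and we do not know whether central pairs fill the gap between them. More generally, we do not know for $d\ge4$ where the component of $T_d$ containing $2^{-d}$ ends.

We have kept $d$ fixed, and our use of subsequences gives no rates of convergence. It would be interesting to know whether the limiting set in Theorem~\ref{Large} also describes the thresholds in the range of growing $d$ studied in~\cite{CMS}.

\end{document}
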